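\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Deformations of $K$-equivalences]{Openness of $K$-equivalence in families}
\author{Claude}
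\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $K$-equivalence remains a $K$-equivalence whenever it
deforms as an isomorphism in codimension one. We deduce Wang's conjecture
on the Kuranishi families of $K$-equivalent manifolds when the exceptional
loci have codimension at least three and $h^{2,0}=0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$.

A bimeromorphic map $\varphi\colon X\dashrightarrow X'$ of compact complex
manifolds is a {\it $K$-equivalence} if $K_{Z/X}=K_{Z/X'}$ on a common
resolution $Z$. Such a map is an isomorphism in codimension one. Wang
\cite[Section 4]{wang} conjectured that $K$-equivalent projective manifolds
have isomorphic Kuranishi spaces, in the strong sense that their Kuranishi
families are $K$-equivalent over the base.

The conjecture contains two questions. The first is whether $\varphi$
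deforms with $X$ as an isomorphism in codimension one. The second is whether
the deformed map is still a $K$-equivalence. This paper answers the second
question in every dimension. The difficulty is that the graph of $\varphi$
need not deform. The limit of the nearby graphs may have further components,
and the hypothesis gives no direct information about the canonical bundles
on them.

By a {\it family} we mean a proper flat holomorphic map $\cX\to S$ with
normal connected fibres $X_s$, whose fibre $X=X_0$ over a given point
$0\in S$ is projective. We shrink $S$ around $0$ freely. A {\it small map}
$\Phi\colon\cX\dashrightarrow\cX'$ between two families is an
$S$-isomorphism $\cU\to\cU'$ of open subsets such that
\begin{itemize}
\item $\cX\setminus\cU$ and $\cX'\setminus\cU'$ are analytic subsets which
have codimension at least two in every fibre;
\item the closure $\cG\subset\cX\times_S\cX'$ of the graph is analytic.
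\end{itemize}
This notion is stable under base change. Our main result reads as follows.

\begin{thm}\label{kthm}
Let $\Phi\colon\cX\dashrightarrow\cX'$ be a small map of smooth families.
If $\Phi_0$ is a $K$-equivalence, then $\Phi_s$ is a $K$-equivalence for
all $s$ near $0$.
\end{thm}

In dimension three, a $K$-equivalence is a composite of flops \cite{kawDK},
and Koll\'ar and Mori \cite[Theorem 11.10]{KM92} showed that flops deform.
In higher dimensions, birational minimal models are connected by flops
\cite{kawflop}, de Fernex and Hacon \cite{dFH} extended steps of the minimal
model program from a fibre to a family, and Huybrechts \cite{huy} deformed
birational maps of symplectic manifolds. These results rely on a contraction,
or on the canonical bundle being nef. Theorem \ref{kthm} assumes neither, and
it does not use a factorization of $\Phi_0$.

We derive Theorem \ref{kthm} from a description of the limit graph, in which
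the canonical bundle plays no role. Put $\varphi:=\Phi_0$, and let
$\Gamma\subset X\times X'$ be the closure of its graph. Let $\sim$ be the
equivalence relation on the disjoint union $X\sqcup X'$ generated by
$x\sim x'$ for $(x,x')\in\Gamma$.

\begin{thm}\label{graphthm}
Let $\Phi\colon\cX\dashrightarrow\cX'$ be a small map of families, and let
$\cG_0\subset X\times X'$ be the fibre of $\cG$ over $0$. Then $x\sim x'$
for every $(x,x')\in\cG_0$.
\end{thm}

Here is an outline of the argument. We do not know that the classes of $\sim$
are closed, so we cannot pass to a quotient. Instead we attach to each class
an integer $\tau$ which measures how general it is. Among the components of
$\cG_0$ violating the theorem, we take those for which $\tau$ is largest, and
among these the first for an ordering by multiplicities. A general fibre of
this component over its image in $X$ or $X'$ has dimension at least two, and
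it carries a big divisor lying in one class. We show that the whole fibre
then lies in that class. Theorem \ref{kthm} follows because the two canonical
bundles have equal degrees on curves of equivalent pairs. Relations generated
by chains, and the computation of degrees along them, go back to Campana
\cite{campana} and Koll\'ar \cite[IV.3--4]{kollar}.

As an application, Theorem \ref{wangthm} proves Wang's conjecture when the
exceptional loci have codimension at least three and $H^2(X,\cO_X)=0$. We do
not settle the first question in general, so the full conjecture is not
proved here. For projective deformations preserving both polarizations,
Theorem \ref{existence} reduces the construction of a $K$-equivalent family
to the extension of sections of one line bundle.

\section{Proof of the theorems}

We keep the notation of the introduction, and put $n:=\dim X$,
$U:=\cU\cap X$ and $M:=X\sqcup X'$. Let $R_1\subset M\times M$ be the union
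of the diagonal, $\Gamma$ and the transpose of $\Gamma$. Let $R_m$ be the set
of pairs $(x_0,x_m)$ for which there are $x_1,\dots,x_{m-1}$ with
$(x_{i-1},x_i)\in R_1$ for all $i$. Since $M$ is projective, $R_m$ is Zariski
closed. The union of the $R_m$ is the relation $\sim$.

Let $k\subset\CC$ be a countable algebraically closed field over which $X$,
$X'$ and $\Gamma$ are defined. Then every $R_m$ is defined over $k$. Points
always mean complex points. The {\it $k$-closure} of a point is the smallest
Zariski closed subset defined over $k$ which contains it. It is irreducible.
A point of a variety $G$ defined over $k$ is {\it generic} if its $k$-closure
is $G$. Generic points are dense, because $k$ is countable. For $x\in M$, let
$\delta(x)$ be the dimension of the $k$-closure of $x$, and set
\[
\tau(x):=\min\{\delta(u)\mid u\in M,\ u\sim x\}.
\]
This integer lies between $0$ and $n$ and depends only on the class of $x$.

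The next lemma takes the place of a quotient by $\sim$.

\begin{lem}\label{taulem}
Let $G$ be a projective variety and $h\colon G\to M$ a morphism, both defined
over $k$. Let $g\in G$ be a generic point and put $e:=\tau(h(g))$.
\begin{enumerate}
\item[(i)] We have $\tau(h(y))\le e$ for all $y\in G$.
\item[(ii)] Let $F\subset G$ be an irreducible closed subvariety over $\CC$
with $g\in F$ and $\dim F\ge2$. Let $D$ be an ample Cartier divisor on $F$,
and $\Lambda\subset F$ a Zariski closed subset such that $-D$ is effective on
$F\setminus\Lambda$. Suppose that $x\in M$ satisfies $\tau(x)\ge e$ and
$h(y)\sim x$ for all $y\in\Lambda$. Then $h(g)\sim x$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $u_0\sim h(g)$ with $\delta(u_0)=e$. Let $T\subset M$ be the
$k$-closure of $u_0$, and $N\subset T\times G$ the $k$-closure of $(u_0,g)$.
Then $\dim T=e$. The image of $N$ in $G$ is closed, is defined over $k$ and
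contains $g$, so $N\to G$ is surjective. Since $(u_0,h(g))\in R_m$ for some
$m$ and $R_m$ is defined over $k$, we have
\begin{equation}\label{related}
u\sim h(y)\qquad\text{for all }(u,y)\in N.
\end{equation}

(i) Given $y$, choose $(u,y)\in N$. Then $\tau(h(y))\le\delta(u)\le\dim T=e$.

(ii) We start with a finiteness statement.

\begin{claim}\label{finite}
A Zariski closed subset $T_1\subset T$ on which $\tau\ge e$ is finite.
\end{claim}

\begin{proof}
Every $u\in T_1$ has $\delta(u)\ge e$, so it is a generic point of $T$. Hence
$T_1$ is disjoint from every hyperplane which is defined over $k$ and does not
contain $T$. A projective set disjoint from a hyperplane is finite.
\end{proof}

Let $F_1$ be an irreducible component of $N\cap(T\times F)$ which maps onto
$F$. Its fibre over $g$ is nonempty, and it is finite by (\ref{related}) and
Claim \ref{finite}. Thus $F_1\to F$ is generically finite. Let $\tilde F$ be a
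projective resolution of $F_1$, with projections $\mu\colon\tilde F\to F$ and
$\nu\colon\tilde F\to T$, and put $d:=\dim\tilde F\ge2$.

Write $\mu^*D=D_+-D_-$ with effective divisors having no common component.
Since $\mu^*D$ is big, so is $D_+$. In particular $D_+\ne0$. We have
$\Supp D_+\subset\mu^{-1}(\Lambda)$, so every point of
$T_1:=\nu(\Supp D_+)$ is equivalent to $x$. By Claim \ref{finite}, $T_1$ is
finite. Therefore the globally generated line bundle $A:=\nu^*\cO_T(1)$ is
trivial on each component of $D_+$. By Kodaira's lemma, some positive multiple
$lD_+$ is linearly equivalent to $H+P$ with $H$ ample and $P$ effective. As
$A$ is nef, we get
\[
0=A\cdot lD_+\cdot H^{d-2}\ \ge\ A\cdot H^{d-1}.
\]
It follows that $\nu$ is constant. Its value $u$ lies in $T_1$, and
$(u,g)\in N$ because $\mu$ is surjective. Hence $h(g)\sim u\sim x$.
\end{proof}

Our families need not be projective, so we replace $\cG$ by a model which is
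projective over $\cX$.

\begin{lem}\label{model}
Suppose that $S$ is smooth. After shrinking $S$, there are a normal complex
space $\cY$, a projective bimeromorphic morphism $p\colon\cY\to\cX$ and an
effective Cartier divisor $B$ on $\cY$ such that $q:=\Phi\circ p$ is
holomorphic and $-B$ is $p$-ample. The fibre $\cY_0$ over $0\in S$ is
projective, and $(p,q)$ maps it onto $\cG_0$.
\end{lem}

\begin{proof}
We may take $S$ connected. Then $\cX$ is normal and irreducible, and
$\cG\to\cX$ is proper and bimeromorphic. Hironaka's Chow lemma
\cite[Corollary 2]{hironaka} says that such a morphism is dominated by a
locally finite sequence of blow-ups of $\cX$. Only finitely many of them occur
near the compact set $X$. Let $\cY$ be the normalization of the result, and
let $B$ be a suitable positive combination of the pull-backs of the
exceptional Cartier divisors. The fibre $\cY_0$ is projective over the
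projective variety $X$. It maps onto $\cG_0$ since $\cY\to\cG$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphthm}]
The graph of $\cU\to\cU'$ is dense in $\cG$ and has analytic complement. So
every point of $\cG_0$ is the centre of a holomorphic disc in $\cG$ whose other
points lie in this graph. By pulling back the families to the disc, we reduce
to the case where $S$ is a disc, with coordinate $t$.

Apply Lemma \ref{model} to both $\Phi$ and $\Phi^{-1}$. Choose $k$ so that the
irreducible components of the central fibres of both models, and their
morphisms to $X$ and $X'$, are also defined over $k$.

Call $(x,x')\in\cG_0$ {\it bad} if $x\not\sim x'$, and suppose that there is a
bad point. Let $e$ be the largest value of $\tau$ on a coordinate of a bad
point. The situation is symmetric in $\cX$ and $\cX'$, so we may assume that
$e$ is attained on a coordinate in $X$. From now on we use only the model
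$(\cY,p,q,B)$ for $\Phi$.

Call an irreducible component $G$ of $\cY_0$ {\it bad} if $(p,q)(G)$ contains
a bad point. If $G$ has a generic point $g$ with $(p(g),q(g))\in R_m$, then
$(p,q)(G)\subset R_m$. Hence every generic point $g$ of a bad component
satisfies
\begin{equation}\label{badgeneric}
p(g)\not\sim q(g),\qquad \tau(p(g))\le e,\qquad \tau(q(g))\le e.
\end{equation}
For any component $G$, put $\tau(G):=\max_{y\in G}\tau(p(y))$. By Lemma
\ref{taulem}(i), this maximum is attained at every generic point. Thus
$\tau(G)\le e$ for all bad components, with equality for at least one.

Let $m_G>0$ and $b_G\ge0$ be the coefficients of $G$ in the divisors
$\cY_0=\operatorname{div}(t)$ and $B$. Among the bad components with
$\tau(G)=e$, fix one for which $b_G/m_G$ is smallest. Consider the Cartier
divisor
\[
\mathcal{D}:=b_G\,\cY_0-m_G\,B.
\]
It is $p$-ample, since $\cY_0$ is principal, and $G$ is not contained in its
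support. Its components with positive coefficient are exactly the components
$G'$ of $\cY_0$ with
\begin{equation}\label{lower}
b_{G'}/m_{G'}<b_G/m_G.
\end{equation}

Choose a generic point $g\in G$ outside $\Supp\mathcal{D}$ and put $x:=p(g)$,
so that $\tau(x)=e$. Let $F$ be an irreducible component of $G\cap p^{-1}(x)$
containing $g$. No bad point lies over $U$, so $p(G)\subset X\setminus U$ by
(\ref{badgeneric}). Since $\dim G=n$, we obtain
\[
\dim F\ \ge\ n-\dim p(G)\ \ge\ 2.
\]
As $F\not\subset\Supp\mathcal{D}$, the restriction $D:=\mathcal{D}|_F$ is a
well-defined Cartier divisor, and it is ample. Let $\Lambda$ be the
intersection of $F$ with the union of the components satisfying
(\ref{lower}). Outside that union, the local equations of $-\mathcal{D}$ are
holomorphic, because $\cY$ is normal. Hence $-D$ is effective on
$F\setminus\Lambda$.

Let $y\in\Lambda$, and let $G'$ be a component through $y$ satisfying
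(\ref{lower}). Then $\tau(G')\ge\tau(p(y))=\tau(x)=e$. If $G'$ were bad, we
would have $\tau(G')=e$, contrary to the choice of $G$. So $G'$ is not bad,
and $q(y)\sim p(y)=x$.

Finally, $\tau(x)=e\ge\tau(q(g))$ by (\ref{badgeneric}). Lemma
\ref{taulem}(ii), applied to $h=q|_G$, gives $q(g)\sim x=p(g)$. This
contradicts (\ref{badgeneric}).
\end{proof}

We now turn to line bundles. Let $\cL$ and $\cL'$ be line bundles on $\cX$ and
$\cX'$, and let $\alpha\colon\cL|_{\cU}\to\Phi^*(\cL'|_{\cU'})$ be an
isomorphism. We say that $\alpha$ is {\it crepant at $s$} if its restriction
to $\cU\cap X_s$ extends to an isomorphism between the pull-backs of $\cL$ and
$\cL'$ to the normalized graph of $\Phi_s$. Fix continuous Hermitian metrics on
$\cL$ and $\cL'$. By the Riemann extension theorem, $\alpha$ is crepant at $s$
if and only if $\log|\alpha|$ is bounded on $\cU\cap X_s$.

\begin{lem}\label{degree}
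Suppose that $\alpha$ is crepant at $0$. Let $C$ be a smooth connected
projective curve, and let $a\colon C\to X$ and $a'\colon C\to X'$ be morphisms
with $a(c)\sim a'(c)$ for all $c\in C$. Then $\deg a^*\cL=\deg a'^*\cL'$.
\end{lem}

\begin{proof}
Let $L$ be the line bundle on $M$ given by $\cL|_X$ and $\cL'|_{X'}$. Every
curve in $\Gamma$ is dominated by a curve in the normalization of $\Gamma$. So
the two pull-backs of $L$ to $R_1$ have the same degree on every curve.

Since $C$ is uncountable, some $R_m$ contains $(a(c),a'(c))$ for infinitely
many $c$, and hence for all $c$. The tuples $(c,x_0,\dots,x_m)$ with
$x_0=a(c)$, $x_m=a'(c)$ and $(x_{i-1},x_i)\in R_1$ therefore form a projective
set which maps onto $C$. Let $\tilde C$ be the normalization of an irreducible
curve in this set dominating $C$. The morphisms $x_i\colon\tilde C\to M$
satisfy $\deg x_{i-1}^*L=\deg x_i^*L$. Thus $\deg x_0^*L=\deg x_m^*L$, and we
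divide by the degree of $\tilde C\to C$.
\end{proof}

\begin{thm}\label{crepant}
Let $\Phi\colon\cX\dashrightarrow\cX'$ be a small map of families, and let
$\cL$, $\cL'$ and $\alpha$ be as above. If $\alpha$ is crepant at $0$, then
$\log|\alpha|$ is bounded on $\cU$ after shrinking $S$. In particular,
$\alpha$ is crepant at all $s$ near $0$.
\end{thm}

\begin{proof}
Pull back the families to a resolution of $S_{\mathrm{red}}$. The resolution
is proper, so it suffices to prove the bound near each point over $0$. Thus we
may assume that $S$ is smooth. Take $(\cY,p,q,B)$ as in Lemma \ref{model}.

We first check that $\alpha$ is a meromorphic section of
$q^*\cL'\otimes p^*\cL^{-1}$ on $\cY$. Over a connected Stein open set
$V\subset\cX$, the coherent sheaf $p_*q^*\cL'$ has a nonzero section $\sigma$.
The section $\alpha^{-1}(\sigma)$ of $\cL$ on $V\cap\cU$ extends to a section
$\rho$ on $V$ by normality. Then $\alpha=\sigma/p^*\rho$ on $p^{-1}(V)$.

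Let $E$ be the divisor of $\alpha$. It is Cartier. It is $p$-exceptional,
because it is supported over $\cX\setminus\cU$. By Theorem \ref{graphthm} and
Lemma \ref{degree}, it has degree zero on every curve in $\cY_0$. We show that
$\Supp E$ is disjoint from $\cY_0$, by the usual proof of the negativity lemma
(cf.\ \cite[Lemma 3.39]{KM98}).

Suppose not. Finitely many components of $E$ meet $\cY_0$. Choose
$E_1\in\{E,-E\}$ so that one of them has negative coefficient in $E_1$. All of
them appear in $B$, since they are covered by $p$-contracted curves, on which
$B$ is negative. Hence there is a rational number $\lambda>0$ such that
$E_1+\lambda B$ is effective near $\cY_0$ and has coefficient zero along some
$p$-exceptional prime divisor $Q$ meeting $\cY_0$. The $\mathbb{Q}$-Cartier
divisor $-(E_1+\lambda B)$ is ample on $p^{-1}(x)$ for every $x\in X$. By
openness of ampleness, it is $p$-ample after shrinking $S$. Now take a point
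of $Q$ near $\cY_0$ outside $\Supp(E_1+\lambda B)$, and an irreducible
$p$-contracted curve through it. The degree of $E_1+\lambda B$ on this curve is
nonnegative by effectivity and negative by ampleness, which is absurd.

Since $\cY\to S$ is proper, $E=0$ after shrinking $S$. Then $\log|\alpha|$ is
continuous on $\cY$, and it is bounded after one more shrinking.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kthm}]
Take $\cL=\omega_{\cX/S}$ and $\cL'=\omega_{\cX'/S}$, and let $\alpha$ be the
isomorphism induced by $\cU\simeq\cU'$. On a common resolution $Z$ of $X_s$ and
$X'_s$, the divisor of $\alpha$ is $K_{Z/X_s}-K_{Z/X'_s}$. So $\alpha$ is
crepant at $s$ exactly when $\Phi_s$ is a $K$-equivalence, and Theorem
\ref{crepant} applies.
\end{proof}

\begin{rem}
Theorem \ref{crepant} assumes nothing about the singularities of the fibres
beyond normality. It therefore covers $\mathbb{Q}$-Gorenstein families as
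well, by taking for $\cL$ and $\cL'$ invertible reflexive powers of the
relative canonical sheaves.
\end{rem}

\begin{eg}
In Theorem \ref{kthm}, it is not enough to have a birational map of families
which specializes to a $K$-equivalence. Consider the birational self-map of
$\PP^2\times\mathbb{A}^1$ given by
\[
\Phi_t[x:y:z]=[x^2:xy+tz^2:xz].
\]
It specializes to the identity at $t=0$. For $t\ne0$ it contracts the line
$x=0$, so it is not a $K$-equivalence. The map is not small, since it is
undefined along the line $x=t=0$ of the central fibre.
\end{eg}

\begin{eg}
The well-known deformation of a Mukai flop shows that $\cG_0$ can be larger
than $\Gamma$. Let $V$ be a vector space of dimension $r+1\ge3$. Let $\cX$
consist of the triples $(\ell,[w:A],t)$, where $\ell\subset V$ is a line,
$[w:A]\in\PP(\CC\oplus\End V)$ and $t\in\CC$, such that
\[
A(V)\subset\ell,\qquad \tr A=tw.
\]
Define $\cX'$ in the same way, using hyperplanes $W\subset\ker A$ in place of
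lines containing $A(V)$. Both are smooth families of $\PP^r$-bundles over
$\PP^r$. They are identified where $A\ne0$. This is a small map, and it is an
isomorphism for $t\ne0$.

Over $A=0$, the graph $\Gamma$ consists of the pairs with $\ell\subset W$. If
$\ell\not\subset W$, let $\Pi$ be the projection onto $\ell$ along $W$. The
points $[1:t\Pi]$ show that $(\ell,W)\in\cG_0$. Thus $\cG_0$ has the extra
component $\PP^r\times\PP^r$. Any two lines lie in a common hyperplane, so this
component consists of equivalent pairs, as Theorem \ref{graphthm} predicts.

Let $\cL$ be the pull-back of $\cO_{\PP(V)}(1)$ and $\cL'$ its strict
transform. Their identification is crepant at every $t\ne0$. It is not crepant
at $0$, by Lemma \ref{degree}. So the open condition in Theorem \ref{crepant}
need not be closed.
\end{eg}

By Theorem \ref{kthm}, what remains of Wang's conjecture on Kuranishi families
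is the following.

\begin{prob}
Does every $K$-equivalence of projective manifolds extend to a small map of
the Kuranishi families, over an isomorphism of the Kuranishi spaces?
\end{prob}

\section{The codimension three case}

Throughout this section, $\varphi\colon X\dashrightarrow X'$ is a
$K$-equivalence of smooth projective varieties of dimension $n$. Let
$U\subset X$ and $U'\subset X'$ be the largest open sets identified by
$\varphi$. Their complements are the {\it exceptional loci}. Fix an ample line
bundle $H'$ on $X'$, and let $H$ be its strict transform on $X$.

The construction of $\cX'$ in the next proof, and the use of codimension three
to extend sections, follow Huybrechts' treatment of symplectic manifolds
\cite{huy}. The new point is the $K$-equivalence of the nearby fibres.

\begin{thm}\label{existence}
Let $f\colon\cX\to S$ be a smooth projective morphism of schemes of finite type
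over $\CC$ with $X_0=X$, and let $\cH$ be a line bundle on $\cX$ extending $H$.
Assume one of the following:
\begin{enumerate}
\item[(a)] $X'\setminus U'$ has codimension at least three;
\item[(b)] $(f_*\cH^{\otimes m})_0\to H^0(X,H^{\otimes m})$ is surjective for
infinitely many $m>0$.
\end{enumerate}
Then, after shrinking $S$, there are a smooth projective family $\cX'\to S$
with central fibre $X'$ and a small map $\Phi\colon\cX\dashrightarrow\cX'$
extending $\varphi$, and $\Phi_s$ is a $K$-equivalence for all $s$ near $0$.
\end{thm}

\begin{proof}
On a smooth variety, the local cohomology of a vector bundle along a closed
subset of codimension at least $c$ vanishes in degrees less than $c$. Under
(a), this gives
\[
H^1(X,H^{\otimes m})\hookrightarrow H^1(U,H^{\otimes m})\simeq
H^1(X',H'^{\otimes m})=0
\]
for large $m$. So (a) implies (b), by cohomology and base change
\cite[III.12.11]{hartshorne}.

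Assume (b). The section rings of $H$ and $H'$ coincide. After replacing the
line bundles by a power, we may assume that this ring is generated in degree
one and that all sections of $H$ extend. Then all sections of every
$H^{\otimes m}$, $m\ge0$, extend. Put $A:=\cO_{S,0}$ and
\[
\mathcal{R}:=\bigoplus_{m\ge0}H^0(\cX_A,\cH^{\otimes m}).
\]
By cohomology and base change, the graded pieces of $\mathcal{R}$ are free over
$A$ and commute with base change. By Nakayama's lemma, $\mathcal{R}$ is
generated in degree one. Thus $\cX'_A:=\Proj\mathcal{R}$ is flat and projective
over $A$ with closed fibre $X'$, and so it is smooth over $A$.

Let $\Phi\colon\cX_A\dashrightarrow\cX'_A$ be the natural rational map. Let
$\cU_A$ be the open set on which $\mathcal{R}_1$ generates $\cH$ and $\Phi$ is
\'etale. It contains $U$. For every geometric point $s$ of $\Spec A$, the fibre
$X'_s$ has dimension $n$ and is the $\Proj$ of the full section ring of
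$\cH|_{X_s}$. Hence $\cH|_{X_s}$ is big and $\Phi_s$ is birational. By
Zariski's main theorem, $\Phi|_{\cU_A}$ is an open immersion on every geometric
fibre. Being \'etale and universally injective, it is an open immersion.

These data spread out over a neighbourhood of $0$ in $S$. By semicontinuity of
fibre dimension, $\Phi$ is a small map after shrinking $S$. The last assertion
now follows from Theorem \ref{kthm}.
\end{proof}

\begin{thm}\label{wangthm}
Suppose that the exceptional loci of $\varphi$ have codimension at least three
and that $H^2(X,\cO_X)=0$. Then there is an isomorphism between the Kuranishi
spaces of $X$ and $X'$ over which $\varphi$ extends to a small map of the
Kuranishi families. This map is a $K$-equivalence on every fibre.
\end{thm}

\begin{proof}
Since $H^2(X,\cO_X)=0$, every line bundle on $X$ extends to the formal
miniversal deformation. This deformation is therefore projective, by
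Grothendieck's existence theorem. Artin's algebraization and approximation
theorems \cite{artinapp,artinalg} give a smooth projective family $\cX\to S$ of
finite type which is formally miniversal at $0$ and carries an extension of
$H$. Its analytic germ is the Kuranishi family of $X$. Take $\cX'\to S$ and
$\Phi$ from Theorem \ref{existence}. Let $\sigma\colon(S,0)\to(S',0)$ be a map
to the Kuranishi space of $X'$ which induces $\cX'$. It remains to see that
$\sigma$ is an isomorphism.

Let $\Theta$ denote the tangent sheaf. By the codimension hypothesis, the map
$H^i(X,\Theta_X)\to H^i(U,\Theta_U)$ is bijective for $i=1$ and injective for
$i=2$. Hence the restriction $\Def_X\to\Def_U$ of deformation functors is
smooth and bijective on tangent spaces. The same holds for
$\Def_{X'}\to\Def_{U'}=\Def_U$. So the completed local rings of $S$ and $S'$
are both hulls of $\Def_U$. The map $\sigma$ is compatible with these two
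structures, because $\Phi$ identifies the formal deformations of $U$ induced by
$\cX$ and $\cX'$. A compatible morphism between hulls is an isomorphism
\cite[proof of Proposition 2.9]{schlessinger}. Thus $\sigma$ is an isomorphism
on completed local rings, and so it is an isomorphism of analytic germs.
\end{proof}

\begin{rem}
The vanishing of $H^2(X,\cO_X)$ is used only to make the Kuranishi family
projective and to extend $H$. Without it, Theorem \ref{existence}(a) still
applies to every projective deformation of $X$ to which $H$ extends.
\end{rem}

\end{document}
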